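\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\IS}{\mathcal{IS}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The coarse geometry of $\IS(K)$]{The coarse geometry of the complex of incompressible Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the infinite cone over any finite simplicial complex occurs as Kakimizu's complex of incompressible Seifert surfaces for a hyperbolic knot in the 3-sphere. Consequently, no algorithm can decide whether this complex is quasi-isometric to a Euclidean lattice.
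\end{abstract}

\maketitle

\section{Introduction}

Kakimizu~\cite{K} associated two simplicial complexes to a knot $K \subset S^3$. The vertices of the larger one, $\IS(K)$, are the isotopy classes of incompressible Seifert surfaces for $K$, and a set of vertices spans a simplex when the surfaces can be made disjoint. The surfaces of minimal genus span the smaller one, $\MS(K)$. Both complexes are connected~\cite{K}, and we give them the edge path metric.

The large-scale structure of $\MS(K)$ is well understood. It is contractible~\cite{P-S}, and Johnson, Pelayo and Wilson~\cite{JPW} showed that it is quasi-isometric to a lattice $\mathbb Z^m$, whose directions come from spinning around essential tori. Banks~\cite{Ba2} completed the computation of $m$.

Much less is known about $\IS(K)$. Its contractibility is the subject of a recent preprint of Pan, You, Zhou and Chen~\cite{PYZC}. Its vertices have been listed for two-bridge knots~\cite{H-T} and for prime knots with at most ten crossings~\cite{K2}, and its behavior under connected sum is known~\cite{K,Ba}. Unlike $\MS(K)$, it can be infinite when $K$ is hyperbolic: following Lyon~\cite{L}, Gustafson~\cite{Gu} found such a knot with incompressible Seifert surfaces of unbounded genus. Wilson~\cite{W} proved that all the vertices are Haken sums of finitely many surfaces. For hyperbolic knots, Chen and Shen~\cite{C-S} bounded the diameter of the part of genus at most $\ell$ by a linear function of $\ell$. We know of no earlier computation of an infinite $\IS(K)$, even up to quasi-isometry, with $K$ hyperbolic.

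This paper shows that the coarse geometry of $\IS(K)$ is as complicated as the topology of finite complexes. Write $[n] = \{1,\dots,n\}$, and regard a finite simplicial complex $\Delta$ as a collection of subsets of $[n]$ that is closed under taking subsets. We always assume that $\Delta$ has at least one vertex. The \emph{cone} over $\Delta$ is the union of orthants
$$C(\Delta) = \{x \in [0,\infty)^n : \supp x \in \Delta\}, \qquad \supp x = \{k : x_k \neq 0\}.$$
It has a standard triangulation. The vertices are its integer points, and a set of vertices spans a simplex when any two of them differ, up to sign, by a vector of zeros and ones.

\begin{Thm}
\label{mainthm}
For every finite simplicial complex $\Delta$ there is a hyperbolic knot $K \subset S^3$ such that $\IS(K)$ is isomorphic to the standard triangulation of $C(\Delta)$. In particular, $\IS(K)$ is quasi-isometric to $C(\Delta)$. The knot has a unique minimal genus Seifert surface, and it can be computed from $\Delta$.
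\end{Thm}

Taking $\Delta$ to be a sphere gives every lattice $\mathbb Z^m$, $m \geq 1$, although there is no essential torus to spin around. Taking $\Delta$ to be three points gives a complex with three ends, which is not quasi-isometric to any finitely generated group. Every finitely presented group is the fundamental group at infinity of some $\IS(K)$. The proof also shows that the number of incompressible Seifert surfaces of genus $g(K)+rj$, for a fixed $r$, is the value at $j$ of the Hilbert function of the Stanley--Reisner ring of $\Delta$, and that the bound of Chen and Shen has the right order in $\ell$ even for a single knot.

For $\MS(K)$, the quasi-isometry type can be read from the JSJ decomposition. Theorem~\ref{mainthm} rules out any effective classification of this kind for $\IS(K)$.

\begin{Thm}
\label{undecidable}
There is no algorithm that decides, given a diagram of a hyperbolic knot $K \subset S^3$, whether $\IS(K)$ is quasi-isometric to $\mathbb Z^m$ for some $m$. Nor is there one that decides whether $\IS(K)$ is quasi-isometric to $\mathbb Z^6$.
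\end{Thm}

The paper is organized as follows. As in~\cite{K2}, the connectedness of $\IS(K)$ reduces its computation to finding the surfaces disjoint from a given one. Section~\ref{opensect} solves this local problem whenever the complement of the surface has a Heegaard diagram in which every region reaches the boundary. The answer depends only on the intersection graph of the diagram. In Section~\ref{graphsect} we design a graph that encodes $\Delta$, and in Section~\ref{knotsect} we realize it by a knot. Section~\ref{spinsect} produces Seifert surfaces by spinning around $n$ disjoint meridional surfaces, and Section~\ref{mainproofsect} completes the proofs.

We do not claim that every $\IS(K)$ is quasi-isometric to a cone. We do not know whether this holds when $\IS(K)$ is locally finite.

\section{Horizontal surfaces and Heegaard diagrams}
\label{opensect}

A \emph{diagram} is a compact connected oriented surface $\Sigma$ with non-empty boundary, together with two transverse families $\ba$ and $\bb$, each consisting of disjoint simple closed curves. As in~\cite{Ju}, it determines a sutured manifold $N$ in the sense of Gabai~\cite{Ga}: attach 2-handles to $\Sigma \times [-1,1]$ along $\ba \times \{-1\}$ and $\bb \times \{1\}$. The boundary of $N$ consists of $\partial\Sigma \times [-1,1]$ and the surgered surfaces $R_- = \Sigma_{\ba}$ and $R_+ = \Sigma_{\bb}$. A \emph{horizontal surface} is a properly embedded orientable surface in $N$ with boundary $\partial\Sigma \times \{0\}$ and no closed components.

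The components of $\Sigma \setminus (\ba \cup \bb)$ are the \emph{regions} of the diagram. We call the diagram \emph{open} if every region meets $\partial\Sigma$. The \emph{graph} of the diagram is the bipartite graph with a vertex for each curve and an edge for each crossing. It may have multiple edges.

A \emph{state} is a set $U$ of curves that contains every neighbor of each of its $\beta$-curves. The $\alpha$-curves outside $U$ and the $\beta$-curves in $U$ are then pairwise disjoint. Compressing $\Sigma \times \{0\}$ along all of them gives a surface $\Sigma(U)$, the \emph{level} of $U$. The handles below $\Sigma(U)$ are exactly those of $U$. Thus the level of the empty state is parallel to $R_-$, and the level of the full state is parallel to $R_+$.

For the rest of this section we fix an open diagram.

\begin{Lem}
\label{cancel}
Let $U$ be a state.
\begin{itemize}
\item[(a)] Let $\alpha \in U$ be an $\alpha$-curve. If exactly one edge joins $\alpha$ to $U$, ending at $\beta$, then $\Sigma(U)$ is isotopic to $\Sigma(U \setminus \{\alpha,\beta\})$. If no edge joins $\alpha$ to $U$, then $\Sigma(U)$ is compressible.
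\item[(b)] Let $\beta \notin U$ be a $\beta$-curve. If exactly one edge joins $\beta$ to the complement of $U$, ending at $\alpha$, then $\Sigma(U)$ is isotopic to $\Sigma(U \cup \{\alpha,\beta\})$. If there is no such edge, then $\Sigma(U)$ is compressible.
\end{itemize}
\end{Lem}

\begin{proof}
If there is one edge, the new set is again a state. The two levels are separated by a cancelling pair of handles, so they bound a product. If there is no edge, the curve survives in $\Sigma(U)$ and bounds the core of its handle. It is essential in $\Sigma(U)$ because, by openness, every component of its complement meets the boundary.
\end{proof}

Next we cut $N$ into balls. Choose a thin annulus $\nu(c)$ around each curve $c$, so that the annuli overlap in a square at each crossing, and let $\Omega$ be their union. By openness, there are disjoint properly embedded arcs in $\Sigma \setminus \Omega$ that cut $\Sigma$ into disks and a regular neighborhood of $\Omega$. Each of these arcs $e$ gives a \emph{product disk} $e \times [-1,1]$. The product disks cut $N$ into balls $D^2 \times [-1,1]$ and a remaining part, built from $\Omega$ and the handles.

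Collapse the intervals of $\partial\Sigma \times [-1,1]$, so that $R_-$ and $R_+$ meet along a curve, the \emph{suture}. The remaining part then has the following description. For each curve $c$ take a ball $h_c = D^2 \times [0,1]$ whose side is identified with $\nu(c)$, and glue $h_\alpha$ to $h_\beta$ along the squares of $\nu(\alpha) \cap \nu(\beta)$. Call the two end disks of $h_c$ its \emph{caps}, and call the components of $\nu(c)$ minus the squares its \emph{strips}. The $\alpha$-caps and $\beta$-strips lie in $R_-$, while the $\beta$-caps and $\alpha$-strips lie in $R_+$. Each square has its corners on the suture. Its two sides in $\partial\nu(\alpha)$ lie in $R_-$, and its two sides in $\partial\nu(\beta)$ lie in $R_+$.

Let $\mathcal D$ be the collection of all product disks and squares. It cuts $N$ into balls, so $N$ is a handlebody. Each disk of $\mathcal D$ leaves two \emph{scars} on the boundaries of the balls. The scar of a product disk is bisected by an arc of the suture, and has one side in $R_-$ and one in $R_+$.

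\begin{Lem}
\label{injective}
If every vertex of the graph has degree at least two, then $R_-$ and $R_+$ are $\pi_1$-injective in $N$.
\end{Lem}

\begin{proof}
The disks of $\mathcal D$ cut $R_\pm$ into disks. Each of these pieces meets each scar in at most one side: this is clear for caps and in the product balls, and the two ends of a strip lie on different squares by the degree hypothesis. Hence the map from the dual graph of $R_\pm$ to the dual graph of $N$ is an immersion, and immersions of graphs are $\pi_1$-injective~\cite{St2}.
\end{proof}

The next statement places no restriction on the genus of the surface.

\begin{Prop}
\label{levels}
Every incompressible horizontal surface in $N$ is isotopic to a level.
\end{Prop}

\begin{proof}
Let $H$ be such a surface. Since $N$ is irreducible, we can isotope $H$ so that $H \cap \mathcal D$ contains no circles. Then $H$ meets each product disk in one arc, and each square in two arcs that pair off its corners. Call a crossing \emph{positive} if these two arcs are parallel to the sides in $R_+$, and \emph{negative} otherwise.

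Every arc of $H \cap \mathcal D$ ends on $\partial H$, so a disk in the interior of $H$ whose boundary misses $\mathcal D$ is itself disjoint from $\mathcal D$. Thus the pieces of $H$ in the balls are incompressible, and so they are disks. In $h_\alpha$, their boundaries are the boundary curves of $\nu(\alpha)$ minus its positive squares. If $\alpha$ has a positive crossing, the disks are therefore parallel to the components of $\nu(\alpha)$ minus its positive squares. Otherwise they are parallel to the two caps. The same description holds in $h_\beta$, with negative squares in place of positive ones.

Let $U$ consist of the $\alpha$-curves that have a positive crossing and the $\beta$-curves that have no negative crossing. This is a state. The crossings on $\alpha$-curves outside $U$ are negative, those on $\beta$-curves in $U$ are positive, and $\Sigma(U)$ contains the squares at all the other crossings. Push each of these squares into $h_\beta$ if it is positive and into $h_\alpha$ if it is negative, and push the strips and caps of $\Sigma(U)$ into their balls. The resulting surface meets each ball in the disks just described, so it is isotopic to $H$.
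\end{proof}

We will need a similar statement about annuli in order to rule out tori.

\begin{Lem}
\label{annuli}
Suppose that every vertex of the graph has degree at least three. Let $A \subset N$ be a union of disjoint, properly embedded, incompressible annuli with boundary in $R_- \cup R_+$, none of which is parallel into $R_-$ or $R_+$. Then $A$ is isotopic to $c \times [-1,1]$ for a multicurve $c \subset \Sigma \setminus \Omega$.
\end{Lem}

\begin{proof}
Isotope $A$ to meet $\mathcal D$ minimally. There are no circles of intersection. No arc of intersection has both ends on one side of a disk of $\mathcal D$. Indeed, $R_\pm$ is incompressible, so an outermost such arc either can be removed by an isotopy or shows that its annulus is parallel into $R_\pm$. Recall that each piece of $R_\pm$ meets each scar in at most one side. It follows that no arc is inessential in $A$, since an outermost one in $A$ would have both ends on one side. Thus $\mathcal D$ cuts $A$ into rectangles. The two ends of a rectangle lie on different scars, as otherwise the rectangle could be pushed across the scar.

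Suppose that some annulus has both boundary curves in $R_-$. Then all its arcs lie in squares and join opposite sides. A rectangle entering $h_\beta$ through a square runs along both strips adjacent to that square, and must leave through a second square adjacent to both. This is impossible, because $\beta$ has degree at least three. The same argument applies to $R_+$.

Hence every annulus runs from $R_-$ to $R_+$. Each arc in a square now cuts off a corner, and each rectangle in $h_c$ has one side on a cap and one on a strip. The cap and the strip share a single segment of the suture, and the boundary of the rectangle encircles a subarc of this segment. We may therefore push all these rectangles close to the suture. After this, $A$ lies in $(\Sigma \setminus \Omega) \times [-1,1]$, where it can be made vertical.
\end{proof}

\section{A graph that encodes the complex}
\label{graphsect}

Fix the complex $\Delta$. We do not require every element of $[n]$ to be a vertex of $\Delta$, so we may assume that $n \geq 2$. List the minimal subsets of $[n]$ that are not in $\Delta$ as $J_{n+1}, \dots, J_r$. If there are none, set $r = n$.

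A bipartite graph $\Gamma$ is \emph{of type $\Delta$} if it has the following form, where $k$ ranges over $[n]$. The $\alpha$-vertices are $a_k$, $u_{k,s}$ for $0 \leq s \leq r$, and $d_s$ for $s=0$ and for $n < s \leq r$. The $\beta$-vertices are $b_s$ and $c_{k,s}$ for $0 \leq s \leq r$. The edges are these, and no others.
\begin{itemize}
\item[(E1)] For $s \geq 1$, the vertex $u_{k,s}$ has one edge to each of $c_{k,s}$, $b_s$ and $b_0$.
\item[(E2)] The vertex $u_{k,0}$ has one edge to $c_{k,0}$, two to $c_{k,k}$ and two to $b_0$.
\item[(E3)] The vertex $d_0$ has at least one edge to each $b_s$.
\item[(E4)] For $s > n$, the vertex $d_s$ has one edge to $b_s$ and one edge to each $c_{k,t}$ with $k \in J_s$ and $t \geq 1$.
\item[(E5)] The vertex $a_k$ has at least two edges to each $c_{k,s}$.
\end{itemize}
Such a graph is connected, and all its degrees are at least three.

Let $X_k = \{a_k, c_{k,0}, \dots, c_{k,r}\}$, let $X_\tau = \bigcup_{k \in \tau} X_k$ for $\tau \subset [n]$, and let $Y$ be the set of vertices outside $X_{[n]}$. For $\sigma \in \Delta$, let $\Gamma^\sigma$ be the result of deleting from $\Gamma$ all edges between $Y$ and $X_\sigma$. Since no $J_s$ is contained in $\sigma$, every vertex of $\Gamma^\sigma$ has degree at least two.

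Repeated use of Lemma~\ref{cancel}(a) is formally the iterative decoding of an erasure code, and the states at which it halts correspond to the stopping sets of~\cite{DPTRU}. Our graph is arranged so that a non-face of $\Delta$ starts a chain of cancellations that ends in a compression.

\begin{Prop}
\label{local}
Let $\sigma \in \Delta$, and consider an open diagram with graph $\Gamma^\sigma$. Every incompressible horizontal surface is isotopic to the level of one of the states
$$X_\tau \ \text{ with } \tau \subset \sigma, \qquad\qquad Y \cup X_{[n] \setminus \tau} \ \text{ with } \sigma \cup \tau \in \Delta.$$
\end{Prop}

\begin{proof}
By Proposition~\ref{levels}, the surface is a level $\Sigma(U)$. By Lemma~\ref{cancel}(a), we may assume that every $\alpha$-vertex in $U$ has at least two edges to $U$. An $\alpha$-vertex outside $U$ has none, so no $\alpha$-vertex has exactly one edge to $U$.

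\emph{Case 1: $b_0 \notin U$.} For $s \geq 1$, call $\{b_s\} \cup \{c_{k,s} : k \notin \sigma\}$ a row. Looking at the vertices $u_{k,s}$, we see that either this row is disjoint from $U$, or it is contained in $U$ and $\sigma = \emptyset$.

Suppose that some row is contained in $U$. Then $U$ contains every $a_k$ and every $d_t$. If $u_{k,0} \notin U$, then $c_{k,0}$ lies outside $U$ and has exactly one edge to the complement of $U$, so Lemma~\ref{cancel}(b) lets us add both vertices to $U$. Once this is done for all $k$, we can add each missing $u_{k,s}$ with $s \geq 1$ in the same way, together with $c_{k,s}$. The resulting state contains every $\alpha$-vertex but not $b_0$. Its level is compressible, a contradiction.

So every row is disjoint from $U$. Looking at $u_{k,0}$, we find that $c_{k,0} \notin U$ for $k \notin \sigma$. Hence $U \subset X_\sigma$. If $a_k \notin U$ then $U$ is disjoint from $X_k$, and if $a_k \in U$ then $X_k \subset U$ by Lemma~\ref{cancel}(b). Thus $U = X_\tau$ for some $\tau \subset \sigma$.

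\emph{Case 2: $b_0 \in U$.} Now $U$ contains $d_0$ and every $u_{k,s}$. If some $d_s$ is missing, Lemma~\ref{cancel}(b) lets us add it together with $b_s$. We may therefore assume that $U$ contains all $\alpha$-vertices of $Y$. By the same lemma, $U$ then contains every $b_s$, and it contains $X_k$ whenever it contains $a_k$. So $U = Y \cup X_{[n] \setminus \tau}$ for some $\tau$.

Suppose that $\sigma \cup \tau$ contains some $J_s$, and choose $k \in J_s$. The only edge from $d_s$ to $U$ ends at $b_s$, so we may remove these two vertices. Then the only edge from $u_{k,s}$ to the state ends at $b_0$, and we remove these two as well. Now $u_{k,0}$ belongs to the state and has no edge to it, so the level is compressible. This contradiction shows that $\sigma \cup \tau \in \Delta$.
\end{proof}

\section{Construction of the knot}
\label{knotsect}

A \emph{circular diagram} is a diagram together with an orientation-preserving homeomorphism $f : \Sigma_{\bb} \to \Sigma_{\ba}$ that fixes the boundary pointwise; compare~\cite{Go,MG}. Glue $R_+$ to $R_-$ by $f$, and fill each boundary torus so that the circles coming from $\{q\} \times [-1,1]$, $q \in \partial\Sigma$, bound disks. This gives a closed manifold $M$, a link in $M$, and a spanning surface $S = \Sigma_{\ba}$ whose complement is $N$.

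We need some control over $f$. A circular diagram whose curves are named as in Section~\ref{graphsect} is \emph{zoned} if $S$ is connected and we are given subsurfaces $I_k \subset \Sigma_k \subset \Sigma$, for $k \in [n]$, with the following properties.
\begin{itemize}
\item[(Z1)] The $\Sigma_k$ are disjoint. Each is cut off from $\Sigma$ by a single arc $e_k$ that misses $\bb$, and the $\beta$-curves in $\Sigma_k$ are $c_{k,0}, \dots, c_{k,r}$.
\item[(Z2)] The surface $I_k$ is cut off by a single arc $e_k'$ that misses $\ba$, and the only $\alpha$-curve in $I_k$ is $a_k$. The arcs $e_k$ and $e_k'$ have the same endpoints and disjoint interiors.
\item[(Z3)] The map $f$ carries the surgered surface $(\Sigma_k)_{\bb}$ onto $Z_k := (I_k)_{\ba}$.
\end{itemize}
Let $P_k \subset \Sigma_k$ be the subsurface bounded by $e_k \cup e_k'$. Let $I_0$ and $Z_0$ be the closures of $\Sigma \setminus \bigcup \Sigma_k$ and $S \setminus \bigcup Z_k$. The connected subsurfaces $Z_0, \dots, Z_n$ of $S$ are the \emph{zones}.

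We will modify zoned diagrams by three moves. Each move begins by attaching a band to $\partial\Sigma$, orientably, with both feet in the same $I_k$, where $0 \leq k \leq n$. The band becomes part of $I_k$, and $f$ is extended over it by the identity. The move is completed in one of the following ways. In the first two, $T$ is the Dehn twist along a simple closed curve $g$ that crosses the cocore of the band once.
\begin{itemize}
\item[(M1)] Take $g \subset Z_k$, and replace $f$ by $T f$.
\item[(M2)] If $k = 0$, take $g \subset \Sigma \setminus (I_1 \cup \dots \cup I_n)$, and replace $(\ba, f)$ by $(T\ba, T f)$. If $k \geq 1$, take $g \subset \Sigma_k$, and replace $(\bb, f)$ by $(T\bb, f T^{-1})$.
\item[(M3)] Take an interior point $z \in I_k$ off the curves. Follow $f$ by an isotopy of $Z_k$ that drags $f(z)$ to $z$ along a path crossing the cocore once, in such a way that the new map fixes a small disk around $z$. Remove this disk from $\Sigma$.
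\end{itemize}
The first two moves are forms of Hopf plumbing~\cite{St1}. Only (M2) changes the graph.

\begin{Lem}
\label{moves}
Each move takes a zoned diagram with $M = S^3$ to a zoned diagram with $M = S^3$.
\end{Lem}

\begin{proof}
The conditions (Z1)--(Z3) persist because of where the twists and isotopies are supported. Attaching the band replaces $S^3$ by $S^1 \times S^2$. A sphere factor is formed by the product disk over the cocore, closed up to an annulus and capped with two meridian disks of the link. The rest of the move is an integral surgery. In (M1) and (M2) it is performed on $g$, and in (M3) on the knot obtained by closing up $\{z\} \times [-1,1]$. In each case the knot meets the sphere once. It is therefore isotopic to a circle factor, and integral surgery on it gives $S^3$.
\end{proof}

\begin{Claim}
\label{rightgraph}
There is a zoned diagram with $M = S^3$ whose graph is of type $\Delta$, such that each $P_k$ has genus $r$, each $P_k \setminus \bb$ is connected, and each of $I_0, \dots, I_n$ contains a region that is a bigon.
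\end{Claim}

\begin{proof}
Match the vertices in pairs as follows:
\begin{gather*}
(a_k, c_{k,0}), \qquad (u_{k,0}, c_{k,k}), \qquad (u_{k,s}, c_{k,s}) \ \text{ for } s \neq 0,k, \\
(u_{k,k}, b_k), \qquad (d_s, b_s) \ \text{ for } s = 0 \text{ and } s > n.
\end{gather*}
For each pair $(\alpha,\beta)$ take a once-punctured torus $\nu(\alpha) \cup \nu(\beta)$ in which the two curves cross once. Form $\Sigma$ by attaching all these tori to a central disk by boundary connected sums. Each curve $c$ has a \emph{dual arc} $c^*$, a cocore of $\nu(c)$ that misses the other curves, and the dual arcs are disjoint. In each torus, the curves and their dual arcs cut out four quadrants, one of which is attached to the central disk. So each curve can be joined to the central disk by a path that crosses no curve or dual arc.

For each $k$, place the $r+1$ tori containing the curves $c_{k,s}$ next to one another, so that they form a boundary summand of $\Sigma$. Let $I_k$ be the torus of $(a_k, c_{k,0})$. Let $P_k$ be the rest of this summand, shrunk slightly so that it meets $\partial\Sigma$ only at the ends of $e_k'$, and put $\Sigma_k = I_k \cup P_k$. The surfaces $\Sigma_{\ba}$ and $\Sigma_{\bb}$ are disks, and we can choose $f$ to satisfy (Z3). All the handles cancel in pairs, so this is a zoned diagram of the unknot in $S^3$. We discard the arcs $a_k^*$ and $c_{k,0}^*$. The other dual arcs miss $I_1, \dots, I_n$ and have their ends in $I_0$.

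We first work in $\Sigma_k$. For each $s \neq 0,k$, push a finger of $c_{k,s}$ through the central disk, inside $P_k$, until it crosses $e_k'$. Then choose an arc in $\Sigma_k$ that starts on $\partial\Sigma$, crosses $c_{k,0}$ once, enters $P_k$, runs once around the torus of $(u_{k,0}, c_{k,k})$ parallel to $u_{k,0}$, and returns through $I_k$ to $\partial\Sigma$. It crosses each of $c_{k,0}$, $c_{k,k}$ and $u_{k,0}^*$ once, and misses all the other curves and dual arcs. Close it up with a band and apply (M2).

After this move, $u_{k,0}^*$ crosses each of $u_{k,0}$, $c_{k,0}$ and $c_{k,k}$ once. Every other dual arc still meets only its own curve, and the graph is unchanged. Each $c_{k,s}$ now meets $P_k$ in a single arc with ends on $e_k'$. In terms of the original curves, these arcs represent
$$[u_{k,0}], \qquad [c_{k,k}] \pm [u_{k,0}], \qquad [c_{k,s}] \ \text{ for } s \neq 0,k$$
in $H_1(P_k, \partial P_k)$. The classes are independent, so $P_k \setminus \bb$ is connected. Since every $c_{k,s}$ enters $I_k$, we can push fingers of $a_k$ inside $I_k$ until (E5) holds. The last finger leaves a bigon.

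It remains to supply the edges at the $\alpha$-vertices of $Y$. For each such $\alpha$, form a collection of arcs as follows. Start with $\alpha^*$. For each edge from $\alpha$ to a vertex $\beta$ that is required by (E1)--(E4), and is not accounted for by a crossing of $\beta$ with $\alpha$ or with $\alpha^*$, add a parallel copy of $\beta^*$. The discarded arc $c_{k,0}^*$ is never needed, because $u_{k,0}$ and $u_{k,0}^*$ together cross $c_{k,0}$ once and $c_{k,k}$ twice, exactly as in (E2). Choose all these arcs to be disjoint.

Join the arcs of each collection end to end with bands in $I_0$, to form a simple closed curve $g_\alpha$. Attach all but the last band by (M1), and the last by (M2) with $g = g_\alpha$. The curves $g_\alpha$ are disjoint, and $g_\alpha$ meets $\ba$ in a single point, which lies on $\alpha$. The twist therefore adds to $\alpha$ precisely the crossings of $g_\alpha$ with $\bb$, and changes no other curve. The graph is now of type $\Delta$, while $P_k$ and $\bb$ have not moved. Finally, create a bigon in $I_0$ by pushing a small finger of $d_0$ across $b_0$, which (E3) allows.
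\end{proof}

\begin{Claim}
\label{makeopen}
There is an open zoned diagram with $M = S^3$ whose graph is of type $\Delta$, such that each $P_k$ has genus $r$ and each zone has connected boundary. Moreover, for $0 \leq k \leq n$ there is a component $z_k \subset I_k$ of $\partial\Omega$ such that $z_k$ and $f(z_k)$ are non-separating curves in $Z_k$.
\end{Claim}

\begin{proof}
Start with the diagram of Claim~\ref{rightgraph}. Since $P_k \setminus \bb$ is connected, we can push fingers of $e_k$ through $P_k \setminus \bb$ into all the regions contained in $P_k$. This changes $(\Sigma_k)_{\bb}$ by an isotopy, and we adjust $f$ accordingly. Every region now meets the interior of one of $I_0, \dots, I_n$. Apply (M3) once in every region. The diagram becomes open, and it stays open when further bands are attached. Use (M1) to join the boundary circles of each zone until only one is left.

Let $z_k$ be the component of $\partial\Omega$ that runs around the inside of the bigon in $I_k$. Before the punctures were made, it bounded a disk in the interior of $Z_k$. Since that disk has been punctured, both sides of $z_k$ can now be joined to $\partial Z_k$ in the complement of $z_k$. As $\partial Z_k$ is connected, $z_k$ does not separate $Z_k$. The same argument in $\Sigma_{\bb}$ applies to $f(z_k)$.
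\end{proof}

To remove essential tori, we plumb along a complicated arc in each zone. Colin and Honda~\cite{C-H} use this idea to make the monodromy of an open book pseudo-Anosov. Write $d_V$ for the distance between projections to the curve graph of a subsurface $V$. We need Behrstock's inequality~\cite[Theorem 4.3]{Be}: if the essential subsurfaces $V$ and $V'$ of $S$ are neither disjoint nor nested, neither is a pair of pants, and a curve $c$ meets both essentially, then one of $d_V(c, \partial V')$ and $d_{V'}(c, \partial V)$ is at most a constant depending only on $S$.

\begin{Prop}
\label{knot}
One can compute from $\Delta$ an open zoned diagram for a knot $K \subset S^3$ such that the graph is of type $\Delta$, each $P_k$ has genus $r$, and the exterior of $K$ contains no essential torus.
\end{Prop}

\begin{proof}
Start with the diagram of Claim~\ref{makeopen} and apply (M1) once in each zone, so that each zone has two boundary circles. Let $V_k$ be the zone at this stage, with a thin collar of its boundary removed. Now attach a last band in each zone, joining its two boundary circles. The resulting surface $S$ has connected boundary, and $S \setminus \bigcup V_k$ is planar.

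Choose an arc $\gamma_k$ in $V_k$ that joins its two boundary circles and is far from both $z_k$ and $f(z_k)$ in the curve graph of $V_k$. The image of any such arc under a high power of a pseudo-Anosov map will do. Complete the last moves as (M1), twisting along the curves obtained by closing up the $\gamma_k$ over the last bands. Let $T$ be the product of these twists, so that the final gluing map is $Tf$. This defines $K$.

Suppose that $\mathcal T$ is an essential torus in the exterior, isotoped to meet $S$ minimally. The surface $S$ is incompressible by Lemma~\ref{injective}, and $N$ is a handlebody. So $\mathcal T \cap N$ is a non-empty collection of annuli to which Lemma~\ref{annuli} applies. Each curve $c$ of $\mathcal T \cap S$ is the bottom of one of these annuli and the top of one. Hence, up to isotopy, $c$ is disjoint from every $z_k$ and $T^{-1}c$ is disjoint from every $f(z_k)$.

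Suppose that $c$ meets $V = V_k$ essentially. The subsurfaces $V$ and $TV$ are neither disjoint nor nested, and both $T(\partial V)$ and $T^{-1}(\partial V)$ meet $V$ in arcs parallel to $\gamma_k$. The projection of $c$ to $V$ is close to $z_k$, so $d_V(c, T\partial V)$ is large. In particular $c$ meets $TV$ essentially. By Behrstock's inequality,
$$d_V(T^{-1}c,\, T^{-1}\partial V) = d_{TV}(c, \partial V)$$
is small. This is impossible, since $T^{-1}c$ projects close to $f(z_k)$. We may therefore assume that $\mathcal T \cap S$ misses every $V_k$.

The torus $\mathcal T$ bounds a solid torus containing $K$ on one side, and a knot exterior $E'$ on the other. Since every annulus runs from $R_-$ to $R_+$, the curves of $\mathcal T \cap S$ are coherently oriented on $\mathcal T$. A connected oriented surface in $E'$ represents zero or a primitive class. It follows that each component of $S \cap E'$ has one boundary curve, a longitude, and that all these components are homologous.

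Each component has positive genus, because its boundary is essential in $S$. As $S \setminus \bigcup V_k$ is planar, it contains some $V_k$, and hence some $z_k$. Any two components would separate $E'$, with their positive sides facing different pieces. But $\Omega$ is connected, so all the curves $z_k \subset R_-$ lie in a single component of $N \setminus \mathcal T$. (This does not depend on the isotopies made above, since the non-separating curve $z_k$ is not parallel to a curve of $\mathcal T \cap S$.) Therefore $S \cap E'$ is connected and contains every $V_k$. The rest of $S$ is planar with two boundary circles, so it is an annulus from $K$ to a longitude of $\mathcal T$. Then $K$ is a core of the solid torus and $\mathcal T$ is boundary parallel, a contradiction.

Every step of the construction is a finite combinatorial operation. Suitable arcs $\gamma_k$ can be found by trying all choices in turn, since the existence of an essential torus is decidable~\cite{J-T}.
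\end{proof}

\section{Spinning the Seifert surface}
\label{spinsect}

Fix the knot $K$ and the diagram of Proposition~\ref{knot}. Let $\Gamma$ be the graph of the diagram and $E$ the exterior of $K$. For $k \in [n]$, consider the surface
$$\hat P_k = (e_k' \times [-1,0]) \cup (P_k \times \{0\}) \cup (e_k \times [0,1]) \subset N.$$
It cuts off from $N$ a block $N_k$, made of $I_k \times [-1,0]$, $\Sigma_k \times [0,1]$ and the handles of $X_k$. Let $N_0$ be the remaining block, which contains the handles of $Y$. By (Z3), the gluing map sends $e_k$ to $e_k'$. So $\hat P_k$ closes up to a separating surface $F_k \subset E$, which is bounded by two meridians and meets $S$ in one arc. These surfaces take the place of the tori in~\cite{K,JPW}.

Choose disjoint collars $F_k \times [0,1]$ that meet $S$ in product strips, and shrink the blocks to make room for them. Let $\lambda_k : E \to [0,1]$ be the collar coordinate, extended by $0$ on the side of $N_0$ and by $1$ on the side of $N_k$. Choose $\theta : E \to \mathbb R/\mathbb Z$ with regular level $\theta^{-1}(0) = S$, going from $0$ on $R_-$ to $1$ on $R_+$. We take $\theta$ to be independent of the collar coordinates and monotone along the meridians of $\partial E$. For an integer point $x \in C(\Delta)$, put
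$$\theta_x = \theta + \sum_k x_k \lambda_k, \qquad S(x) = \theta_x^{-1}(0).$$
The surface $S(x)$ is obtained from $S$ by cutting along each arc $S \cap F_k$ and inserting a chain of $x_k$ copies of $\hat P_k$. It is a connected Seifert surface for $K$, and
\begin{equation}
\label{genus}
g(S(x)) = g(S) + r(x_1 + \dots + x_n).
\end{equation}

Lift $\theta$ to a real function $\tilde\theta$ on the infinite cyclic cover $\tilde E$, and put $\tilde\theta_x = \tilde\theta + \sum x_k\lambda_k$. Cutting $E$ along $S(x)$ gives the sutured manifold $N(x) = \tilde\theta_x^{-1}([0,1])$. We write $\one_\tau$ for the indicator vector of $\tau \subset [n]$.

\begin{Lem}
\label{complement}
Let $\sigma = \supp x$. The manifold $N(x)$ has an open diagram with graph $\Gamma^\sigma$. For $\tau \subset \sigma$, the level of $X_\tau$ is isotopic in $E$ to $S(x - \one_\tau)$. For $\sigma \cup \tau \in \Delta$, the level of $Y \cup X_{[n] \setminus \tau}$ is isotopic in $E$ to $S(x + \one_\tau)$.
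\end{Lem}

\begin{proof}
Use a superscript $i$ for the lifts of the blocks and of $\hat P_k$ to $\tilde\theta^{-1}([i,i+1])$. Outside the collars, $N(x)$ consists of $N_0^0$ and the blocks $N_k^{-x_k}$. If $k \notin \sigma$, then $N_k^0$ is attached to $N_0^0$ just as in $N$.

If $k \in \sigma$, the part of $N(x)$ in the $k$th collar is
$$\{(p,t) : 0 \leq t \leq 1, \ \ 0 \leq \tilde\theta(p) + x_k t \leq 1\}.$$
This is a union of intervals lying over the surfaces $\hat P_k^i$ with $-x_k \leq i \leq 0$. Over $\hat P_k^0$ the intervals run from $N_0^0$ to $R_+$. Over $\hat P_k^{-x_k}$ they run from $R_-$ to $N_k^{-x_k}$. Over the surfaces in between, and over the arcs where consecutive surfaces meet, they run from $R_-$ to $R_+$. The intervals over these arcs form product disks, which exhibit $N(x)$ as a boundary connected sum of products and of the following sutured manifolds.
\begin{itemize}
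\item[(i)] The union of $N_0$ and the $N_k$ with $k \notin \sigma$, in which each $\hat P_k$ with $k \in \sigma$ is counted as part of $R_+$. It has the diagram formed by the curves of $Y \cup X_{[n] \setminus \sigma}$ on the closure of $\Sigma \setminus \bigcup_{k \in \sigma} I_k$.
\item[(ii)] For each $k \in \sigma$, the block $N_k$, in which $\hat P_k$ is counted as part of $R_-$. It has the diagram formed by the curves of $X_k$ on $\Sigma_k$.
\end{itemize}
Openness is preserved by deleting curves, by cutting along arcs that miss the remaining curves, and by boundary connected sums. So we obtain an open diagram for $N(x)$, and its graph is $\Gamma^\sigma$.

The surface $\tilde\theta_{x - \one_\tau}^{-1}(0)$ is given by $\tilde\theta_x = \sum_{k \in \tau} \lambda_k$, so it lies in $N(x)$. It follows $R_+$ on the blocks $N_k$ with $k \in \tau$, follows $R_-$ on the other blocks, and passes from one to the other through the product pieces. It is therefore the level of $X_\tau$. Likewise, $\tilde\theta_{x + \one_\tau}^{-1}(1)$ is given by $\tilde\theta_x = 1 - \sum_{k \in \tau} \lambda_k$. It follows $R_-$ on the blocks $N_k$ with $k \in \tau$, follows $R_+$ on the other blocks, and meets each of the intervals in the $k$th collar once for $k \in \tau$. It is the level of $Y \cup X_{[n] \setminus \tau}$.
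\end{proof}

Every vertex of $\Gamma^\sigma$ has degree at least two. By Lemmas~\ref{injective} and~\ref{complement}, all the surfaces $S(x)$ are therefore incompressible.

\begin{Lem}
\label{distinct}
If $S(x)$ is isotopic to $S(y)$, then $x = y$.
\end{Lem}

\begin{proof}
Let $G(x) \subset \pi_1(\tilde E)$ be the fundamental group of $\{\tilde\theta_x \leq 0\}$. We take all base points on the annulus $\partial\tilde E$ and join them inside it. The choice of paths does not matter, because $G(x)$ contains the longitude.

The isotopy lifts to one that carries $\{\tilde\theta_x \leq j\}$ onto $\{\tilde\theta_y \leq 0\}$ for some integer $j$. After exchanging $x$ and $y$ if necessary, we have $j \geq 0$, so $G(x) \subset G(y)$. By~\eqref{genus}, the vectors $x$ and $y$ have the same coordinate sum. If they are different, there is thus an index $k$ with $x_k < y_k$.

The block $B = N_k^{-y_k}$ lies in $\{\tilde\theta_x \leq 0\}$, so $\pi_1(B) \subset G(y)$. It also lies in $N(y)$, above the incompressible surface $\tilde\theta_y^{-1}(0)$. The groups on the two sides of this surface intersect in the group of the surface. Hence $\pi_1(B)$ is contained in the fundamental group of $R_-(N(y))$.

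Since $y_k > 0$, the block $B$ is a summand of type (ii) in the proof of Lemma~\ref{complement}. Collapsing the other summands shows that $R_-(B) \to B$ is $\pi_1$-surjective, and it is $\pi_1$-injective by Lemma~\ref{injective}. Both spaces are aspherical, so they have the same Euler characteristic. This is false, as $\chi(R_-(B)) = \chi(\Sigma_k) + 2$ while $\chi(B) = \chi(\Sigma_k) + r + 2$.
\end{proof}

\section{Proof of the Main Theorems}
\label{mainproofsect}

We now know the neighbors of each spun surface. To see that no other surfaces exist, we use Kakimizu's theorem that $\IS(K)$ is connected~\cite[Theorem A]{K}.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemma~\ref{distinct}, the map $x \mapsto S(x)$ is an injection from the integer points of $C(\Delta)$ to the vertices of $\IS(K)$. An incompressible Seifert surface disjoint from $S(x)$ is isotopic to an incompressible horizontal surface in $N(x)$. By Proposition~\ref{local} and Lemma~\ref{complement}, it is isotopic to $S(x \pm \one_\tau)$ for some $\tau$ with $x \pm \one_\tau \in C(\Delta)$. The image of our map thus contains every neighbor of each of its vertices. Since $\IS(K)$ is connected, the map is onto.

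The same description of neighbors shows that every simplex of $\IS(K)$ comes from a simplex of $C(\Delta)$. Conversely, a simplex of $C(\Delta)$ is a chain $x^0 < \dots < x^q \leq x^0 + \one_{[n]}$. The functions $\lambda_k$ have disjoint supports, so
$$\tilde\theta_{x^0} \leq \dots \leq \tilde\theta_{x^q} \leq \tilde\theta_{x^0} + 1.$$
Hence the lifts of the surfaces $S(x^i)$ bound nested regions, and a small isotopy makes the surfaces disjoint. So the two complexes are isomorphic.

The edge path distance from $x$ to $y$ is at least $\|x-y\|_\infty$. It is at most $2\|x-y\|_\infty$, as we see by passing through the coordinatewise minimum of $x$ and $y$. Rounding down moves each point of $C(\Delta)$ to a nearby vertex. So $\IS(K)$ is quasi-isometric to $C(\Delta)$ with its Euclidean metric.

Minimal genus Seifert surfaces are incompressible, so~\eqref{genus} shows that $S(0)$ is the only one. A fibered knot has a single incompressible Seifert surface, while $K$ has infinitely many. Thus $K$ is neither the unknot nor a torus knot. Its exterior contains no essential torus, so $K$ is hyperbolic~\cite{Th}. Finally, Proposition~\ref{knot} computes $K$ as a curve in a triangulated 3-sphere, from which a knot diagram can be found by exhaustive search.
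\end{proof}

\begin{proof}[Proof of Theorem~\ref{undecidable}]
We use Novikov's theorem on the unrecognizability of the 5-sphere (see~\cite[\S 10]{VKF} and~\cite{C-L}). It provides a computable sequence of triangulated closed 5-manifolds $\Delta_i$, each either PL homeomorphic to $S^5$ or not simply connected, such that no algorithm decides from $i$ which case holds. Let $K_i$ be the hyperbolic knot computed from $\Delta_i$ by Theorem~\ref{mainthm}.

If $\Delta_i$ is a PL sphere, then coning a PL homeomorphism to the boundary of a 6-simplex gives a bi-Lipschitz homeomorphism $C(\Delta_i) \to \mathbb R^6$. So $\IS(K_i)$ is quasi-isometric to $\mathbb Z^6$.

Conversely, suppose that $\IS(K_i)$ is quasi-isometric to some $\mathbb Z^m$. The set $C(\Delta_i)$ is closed and invariant under scaling, so it is its own asymptotic cone. A quasi-isometry induces a homeomorphism of asymptotic cones, and hence $C(\Delta_i)$ is homeomorphic to $\mathbb R^m$. Removing the cone point, we find that $\Delta_i \times \mathbb R$ is homeomorphic to $\mathbb R^m$ minus a point. Then $m = 6$ and $\Delta_i$ is simply connected.

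An algorithm for either problem in the statement would therefore decide which of the $\Delta_i$ are spheres, contradicting Novikov's theorem.
\end{proof}

\end{document}
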